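# A SHORT PROOF THAT LIMITS OF SLIDING QUASIMINIMAL SETS ARE QUASIMINIMAL

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous donnons une preuve courte et autonome du théorème de G. David sur les limites d'ensembles quasiminimaux glissants. Les ensembles de la suite sont rétractés dans leur limite, à un ensemble de petite mesure près, avant d'être déformés. L'hypothèse $C^1$ sur les faces de la frontière devient inutile.

**Abstract.** We give a short, self-contained proof of G. David's theorem that a local Hausdorff limit of coral sliding quasiminimal sets is quasiminimal with the same constants. Before applying a given deformation of the limit, we retract the sets of the sequence into the limit, up to a set of small measure. No analysis of the deformation is then needed, and David's $C^1$ hypothesis on the boundary faces can be dropped.

**AMS classification.** 49Q20.

**Key words.** Quasiminimal sets, Sliding boundary condition, Hausdorff limits, Lower semicontinuity.

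## PART I: STATEMENT AND SETTING

### 1. Introduction

Our aim is to give a short proof of the theorem on limits of sliding quasiminimal sets, Theorem 10.8 in G. David's memoir [D3]. This is the result that lets one take blow-up limits and run compactness arguments directly on sets. We begin with its setting.

Fix integers $0\le d<n$. The Hausdorff measure $\mathcal H^d$ is normalized to agree with Lebesgue measure on $\mathbb R^d$. A *face of mesh $s$* is a product $I_1\times\dots\times I_n$, where each $I_i$ is a point of $s\mathbb Z$ or the closed interval between two consecutive such points.

We are given an open set $U\subset\mathbb R^n$ and finitely many closed boundary pieces $L_j$, $j\ge0$. The first one, $L_0$, is the region in which all our sets live. The *Lipschitz assumption* asks for numbers $\lambda,r_0>0$ and a $\Lambda$-bilipschitz map $\psi$ from $\lambda U$ onto an open subset of $\mathbb R^n$ such that

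$$\text{each }\psi(\lambda(L_j\cap U))\text{ is the intersection of }\psi(\lambda U)\text{ with a union of faces of mesh }r_0. \tag{1.1}$$

The faces may have any dimensions. In [D3], $\psi(\lambda U)$ is the unit ball and $r_0$ is a power of $2$; we shall not need this.

**Definition 1.2.** *A deformation of a set $A\subset U$ is a continuous map $(t,x)\mapsto\varphi_t(x)$ from $[0,1]\times A$ to $U$ such that $\varphi_0$ is the identity, $\varphi_1$ is Lipschitz, $\varphi_t(A\cap L_j)\subset L_j$ for all $t$ and $j$, and whose support is a compact subset of $U$. The support is the closure of the set of all points $x$ and $\varphi_t(x)$ for which $\varphi_t(x)\ne x$.*

**Definition 1.3.** *Let $M\ge1$, $\delta\in(0,+\infty]$ and $h\ge0$. A set $E\subset L_0\cap U$, closed in $U$ and of locally finite $\mathcal H^d$-measure there, belongs to $GSAQ(U,M,\delta,h)$ when*

$$\mathcal H^d(W)\le M\,\mathcal H^d(\varphi_1(W))+hr^d,\qquad W=\{x\in E:\varphi_1(x)\ne x\}, \tag{1.4}$$

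*for every deformation of $E$ whose support lies in a closed ball of radius $r\in(0,\delta)$.*

This is Definition 2.3 of [D3]; as there, the ball need not lie in $U$. The set $E$ is *coral* when every ball centered on $E$ meets it in positive measure.

For sets that are closed in $U$, local Hausdorff convergence of $E_k$ to $E$ amounts to the following:

$$\begin{gathered}\text{each point of }E\text{ is a limit of points }x_k\in E_k,\text{ and}\\ \text{each compact subset of }U\setminus E\text{ misses }E_k\text{ for }k\text{ large.}\end{gathered}\tag{1.5}$$

**Theorem 1.6.** *There is $h_0>0$, depending only on $n$, $M$ and $\Lambda$, with the following property. Assume (1.1) and $h\le h_0$. Let the coral sets $E_k\in GSAQ(U,M,\delta,h)$ converge to a set $E$, closed in $U$, as in (1.5). Then $E$ is coral and $E\in GSAQ(U,M,\delta,h)$. In addition $E$ is rectifiable, and*

$$\mathcal H^d(E\cap O)\le\liminf_{k\to+\infty}\mathcal H^d(E_k\cap O)\quad\text{for every open set }O\subset U. \tag{1.7}$$

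This contains Theorem 10.8, Proposition 10.15 and Theorem 10.97 of [D3]. It is a little stronger than Theorem 10.8, which also assumes that $\psi$ is $C^1$ along certain boundary faces of dimension larger than $d$ (condition (10.7) there). Remark 19.52 of [D3] leaves open whether such a condition can be avoided.

Quasiminimal sets go back to Almgren [Al], and were studied further by David and Semmes [DS]. In the absence of a boundary, David proved the theorem on limits in [D1] and [D2]. The sliding case takes Sections 10–19 of [D3], which rest on several earlier sections. Labourie [La] proved a version for weak limits of measures that also tolerates errors tending to $0$ along the sequence. It concerns a single boundary, locally diffeomorphic to a cone, and its proof is described there as similar to David's. See also Fang [Fa2], who compares Hausdorff and varifold convergence, and whom [La] cites for another proof.

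Let us explain the difficulty, and how we avoid it. Given a deformation of $E$ with endpoint $f$, one would like to test $E_k$ with an extension of $f$. But $f$ may glue together several sheets of $E$ and keep the nearby sheets of $E_k$ apart, so that $f(E_k)$ is much larger than $f(E)$. In [D3] this is cured by rebuilding $f$. The map is differentiated along $E$, points are sorted by multiplicity and by degeneracy of the derivative, and three families of balls are used to project the image onto disks.

We precompose instead with a map $\rho$, close to the identity, that sends $E_k$ *into $E$ itself*, except for a set of small measure. Then $f(\rho(E_k))$ lies in $f(E)$ up to a set of small measure, whatever the Lipschitz map $f$ may be. The map $\rho$ is given by one formula and needs no covering lemma. The property we ask of it is bilipschitz invariant, and this is why (10.7) disappears.

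Part II proves from scratch what we need to know about $E$. Section 3 gives a version of the Federer–Fleming projection, Section 4 deduces Ahlfors regularity and rectifiability, and Section 5 proves (1.7). In Part III, Section 6 constructs $\rho$ and Section 7 concludes. Only the textbook facts listed in Section 2 are used without proof.

Many of the ingredients have a history.

- Retracting a sequence onto its limit is a known step in existence proofs, once the limit is regular enough to be a neighborhood retract; see [DL]. Section 22 of [D3] projects the $E_k$ on tangent planes of $E$ to prove upper semicontinuity.
- The use of a weak limit of the measures comes from [DGM], [DDG] and [La].
- Section 3 combines the projection of [FF], in its form with a random dual skeleton (see [Gu]), with randomized rounding [RT].
- Section 4 follows the strategy of [Al], [DS] and Sections 4–5 of [D3], with the hole-filling iteration familiar from elliptic regularity.
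- The argument with a hole in Section 5 is that of Lemmas 9.14 and 25.27 in [D3], which descend from [DS], [DMS] and [Fa1].
- The map $\Pi$ and the cut-off in Section 7 are explicit forms of the magnetic projection and the final cut-off in Section 17 of [D3].

### 2. Flat coordinates, and some standard facts

We assume that $h\le1$. The letter $C$ denotes constants that depend only on $n$, $M$ and $\Lambda$, and "$h$ small" refers to the same three quantities. We write $|A|$ for Lebesgue measure, $\omega_d$ for the volume of the unit ball of $\mathbb R^d$, and $A^\eta$ for the open $\eta$-neighborhood of $A$. We take $d\ge1$; the case $d=0$ is settled at the end of Section 7.

A dilation changes only $\delta$, so we may take $\lambda=1$. Conjugation by $\psi$ takes deformations to deformations, and $\psi$ preserves corality, rectifiability and (1.5). We therefore move everything by $\psi$. **From now on $U$, $L_j$, $E_k$ and $E$ stand for the images of $U$, $L_j\cap U$, $E_k$ and $E$.** Thus

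$$\text{each }L_j\text{ is the intersection of }U\text{ with a union of faces of mesh }r_0. \tag{2.1}$$

Faces have mesh $r_0$ unless we say otherwise. The original measure is recorded by

$$\xi=\psi^{-1},\qquad \mathcal H_\xi(A)=\mathcal H^d(\xi(A)),\qquad\text{so that}\quad \Lambda^{-d}\mathcal H^d\le\mathcal H_\xi\le\Lambda^d\mathcal H^d. \tag{2.2}$$

Our hypothesis on $E_k$, and the property to be proved for $E$, now read

$$\mathcal H_\xi(W)\le M\,\mathcal H_\xi(\varphi_1(W))+hr^d \tag{2.3}$$

whenever $\xi$ maps the support into a closed ball of radius $r<\delta$.

Until Section 7 a rough consequence will be enough. Suppose that a deformation of $E_k$ is supported in $\overline B(x,R)\subset U$, with $\Lambda R<\delta$, and that $W\subset X\subset E_k$. Since $X\setminus W\subset\varphi_1(X)$, (2.2) and (2.3) give

$$\mathcal H^d(X)\le C\,\mathcal H^d(\varphi_1(X))+ChR^d. \tag{2.4}$$

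Each point lies in the relative interior of exactly one face $F$, and any face that meets this interior contains $F$. So if $K$ is a compact subset of the relative interior of $F$, all the faces that come close enough to $K$ contain $F$. Since faces are convex,

$$[z,y]\cap U\subset L_j\quad\text{when }y\in F\text{ and }z\in L_j\text{ is close enough to }K. \tag{2.5}$$

Our Lipschitz bounds come from the following product rule.

**(2.6)** If $\chi$ is $a$-Lipschitz with values in $[0,1]$, $w$ is $b$-Lipschitz, and $|w|\le c$ wherever $\chi\neq0$, then $\chi w$ is $(ac+b)$-Lipschitz.

To see this, take $\chi(z)\ne0$ and write the increment between $z'$ and $z$ as $(\chi(z)-\chi(z'))w(z)+\chi(z')(w(z)-w(z'))$.

We use the extension theorems of Kirszbraun and Tietze, the Lebesgue differentiation theorem for measures, and the following four facts.

**(2.7)** If $A$ is a Borel set of locally finite $\mathcal H^d$-measure, $\limsup_{r\to0}r^{-d}\mathcal H^d(A\cap\overline B(x,r))$ is at least $2^{-d}\omega_d$ for $\mathcal H^d$-almost every $x\in A$, and is $0$ for $\mathcal H^d$-almost every $x\notin A$ [Ma, 6.2].

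**(2.8)** If $\mu$ is a Radon measure and $\limsup_{r\to0}r^{-d}\mu(B(x,r))$ stays between two positive constants on a Borel set $A$, then $\mu$ and $\mathcal H^d$ are comparable on $A$, with bounds that depend only on these constants and $d$ [Ma, 6.9].

**(2.9)** A Borel set of locally finite $\mathcal H^d$-measure either contains a purely unrectifiable Borel set of positive finite measure, or is rectifiable. In the second case it is covered, up to a null set, by countably many $C^1$ submanifolds of dimension $d$ [Ma, 15.6 and 15.21].

**(2.10)** (Besicovitch–Federer.) A purely unrectifiable Borel set of finite $\mathcal H^d$-measure in $\mathbb R^l$ has a null orthogonal projection on almost every $d$-plane [Ma, 18.1].

## PART II: THE STRUCTURE OF THE LIMIT SET

### 3. A Federer–Fleming projection by random rounding

For $I\subset\{1,\dots,n\}$, let $\pi_I$ be the coordinate projection onto $\mathbb R^I$. For compact $A$, set

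$$P(A)=\sum_{\#I=d}|\pi_I(A)|\le\binom nd\mathcal H^d(A). \tag{3.1}$$

**Lemma 3.2.** *Let $s>0$, let $\chi:\mathbb R^n\to[0,1]$ be $1/s$-Lipschitz, and let $A$ and $A'$ have finite $\mathcal H^d$-measure, with $A$ compact. There is a Lipschitz map $S:\mathbb R^n\to\mathbb R^n$ that sends each face of mesh $s$ into itself and has the following properties.*

*(a) $S(A)$ is contained in the union of the $d$-dimensional faces of mesh $s$.*

*(b) If $P(A)\le2^{-d-2}s^d$, then $\mathcal H^d(S(A))=0$.*

*(c) The map $g(z)=z+\chi(z)(S(z)-z)$ satisfies $\mathcal H^d(g(A'))\le C\mathcal H^d(A')$.*

No bound is claimed for the Lipschitz constant of $S$.

*Proof.* By scaling we may take $s=1$. Let $\eta\in(0,1/2)$. For $\alpha\in[0,1/2]$, define a continuous nondecreasing function $\sigma_\alpha$ as follows: for each $l\in\mathbb Z$, it equals $l$ on $[l,l+\alpha]$, equals $l+1$ on $[l+\alpha+\eta,l+1]$, and is affine in between. Choose $a$ uniformly at random in $[0,1/2]^n$, and set

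$$S(z)=(\sigma_{a_1}(z_1),\dots,\sigma_{a_n}(z_n)). \tag{3.3}$$

This map is Lipschitz and preserves all the faces of mesh $1$.

Suppose that for some $z\in A$, none of the coordinates $S(z)_i$, $i\in I$, is an integer. Then $\pi_I(a)\in\pi_I(A)-[0,\eta]^I+\mathbb Z^I$. This event has probability at most $2^{\#I}\,|\pi_I(A)-[0,\eta]^I|$. Since $A$ is compact, this bound tends to $2^{\#I}|\pi_I(A)|$ when $\eta\to0$.

For $\#I=d+1$ these limits vanish, because $\mathcal H^d(A)<+\infty$. Under the hypothesis of (b), the limits for $\#I=d$ add up to at most $1/4$. So we can fix $\eta$ such that, with probability more than $1/2$, each point of $S(A)$ has at most $d$ non-integer coordinates, and at most $d-1$ under the hypothesis of (b). This gives (a) and (b).

It remains to show that (c) holds with probability at least $1/2$. Let $Q=\prod_i[b_i,b_i+t]$ be a cube. Since $|\sigma_\alpha(y)-y|\le1$ and $\chi$ is $1$-Lipschitz, $g(Q)$ lies in a box with sides

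$$\ell_i(Q)=(1+\sqrt n)\,t+\sigma_{a_i}(b_i+t)-\sigma_{a_i}(b_i)\le(1+\sqrt n+\eta^{-1})\,t. \tag{3.4}$$

The $\ell_i(Q)$ are independent random variables. For each $y$, the average of $\sigma_\alpha'(y)$ over $\alpha$ is at most $2$, so $\ell_i(Q)$ has mean at most $(3+\sqrt n)t$. Therefore

$$T(Q)=\sum_{\#I=d}\ \prod_{i\in I}\ell_i(Q)\quad\text{has mean at most }Ct^d, \tag{3.5}$$

with $C$ independent of $\eta$.

A box with sides $\ell_1\ge\dots\ge\ell_n>0$ is covered by at most $2^d\ell_1\cdots\ell_d/\ell_d^d$ cubes of side $\ell_d$. So $g(Q)$ is covered by cubes no larger than the bound in (3.4), whose sides have $d$-th powers that add up to at most $2^dT(Q)$.

For each integer $N\geq1$, cover $A'$ by countably many cubes $Q$ with sides $t_Q\le1/N$ and $\sum_Q t_Q^d\le C\mathcal H^d(A')+1/N$. Set $T_N=\sum_QT(Q)$. Then $\mathcal H^d(g(A'))\le C\liminf_NT_N$ for every $a$. By (3.5) and Fatou's lemma, $\liminf_NT_N$ has mean at most $C\mathcal H^d(A')$. Markov's inequality completes the proof. ∎

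### 4. Density bounds and rectifiability of the limit

Call a pair $(x,r)$ *small* when $0<r<r_0$, $\overline B(x,(2+\sqrt n)r)\subset U$ and $\Lambda(2+\sqrt n)r<\delta$. Set $m_k(x,r)=\mathcal H^d(E_k\cap\overline B(x,r))$.

**Lemma 4.1.** *There are $\theta\in(0,1)$ and $C_0\ge1$, depending only on $n$, $M$ and $\Lambda$, such that for every $k$ and every small pair $(x,r)$,*

$$m_k(x,r)\le C_0r^d. \tag{4.2}$$

*If in addition $N\ge1$ is an integer and*

$$P(E_k\cap\overline B(x,2r))\le4^{-d-1}(r/N)^d, \tag{4.3}$$

*then*

$$m_k(x,r)\le\theta^Nm_k(x,2r)+C_0hr^d. \tag{4.4}$$

*Proof.* Write $m(b)=m_k(x,b)$, and let $r\le b<b+w\le2r$. Choose $s\in[w/2,w]$ so that $r_0/s$ is an integer; then (2.1) also holds with mesh $s$. Let $\chi$ be a $1/w$-Lipschitz cut-off, equal to $1$ on $\overline B(x,b)$ and to $0$ outside $B(x,b+w)$. Apply Lemma 3.2 with

$$A=E_k\cap\overline B(x,b),\qquad A'=E_k\cap\overline B(x,b+w)\setminus A.$$

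The maps $\varphi_t(z)=z+t\chi(z)(S(z)-z)$ preserve the faces of mesh $s$, by convexity. So they form a deformation of $E_k$ supported in $\overline B(x,(2+\sqrt n)r)$. By (2.4) with $X=A\cup A'$, and by (c),

$$m(b)\le C\big[\mathcal H^d(S(A))+m(b+w)-m(b)+hr^d\big].$$

Add $Cm(b)$ to both sides, and set $\theta=C/(1+C)$. We get

$$m(b)\le\theta\,m(b+w)+\mathcal H^d(S(A))+hr^d. \tag{4.5}$$

By (a), the last two terms add up to at most $Cr^nw^{d-n}$. Choose $\tau\in(0,1)$ with $\tau^{n-d}>\theta$. Apply (4.5) repeatedly, starting from $b=r$, with the widths $w_i=(1-\tau)\tau^ir$, $i\ge0$. The radii stay below $2r$, and $m(2r)<+\infty$. Hence

$$m(r)\le C(1-\tau)^{d-n}\,r^d\sum_{i\ge0}(\theta\tau^{d-n})^i,$$

which proves (4.2).

Now assume (4.3) and take $w=r/N$. Then $\mathcal H^d(S(A))=0$ by (b), and $N$ applications of (4.5) give (4.4). ∎

Set $\mu_k(A)=\mathcal H_\xi(E_k\cap A)$. By (4.2) these measures are locally uniformly bounded. **We pass to a subsequence along which they converge weakly in $U$ to a Radon measure $\mu$.** This costs nothing: for (1.7) we first extract a subsequence that realizes the lower limit, and the other conclusions concern only $E$. For $O\subset U$ open and $X\subset U$ compact,

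$$\mu(O)\le\liminf_k\mu_k(O),\qquad\limsup_k\mu_k(X)\le\mu(X). \tag{4.6}$$

By (1.5), $\mu(U\setminus E)=0$.

**Proposition 4.7.** *If $h$ is small, then for every small pair $(x,r)$ with $x\in E$,*

$$C^{-1}r^d\le\mu(B(x,r))\le Cr^d. \tag{4.8}$$

*Consequently $C^{-1}\mathcal H^d|_E\le\mu\le C\mathcal H^d|_E$, and $E$ is coral and of locally finite measure.*

*Proof.* The upper bound follows from (4.2) and (4.6).

For the lower bound, fix $N$ with $\theta^N\le2^{-d-1}$. Then fix $c\in(0,4^{-d}\omega_d)$ so small that $\binom nd2^dc\le4^{-d-1}N^{-d}$, and assume that $C_0h\le c/2$. Let $(y,r)$ be a small pair such that

$$m_k(y,2r)\le c\,(2r)^d. \tag{4.9}$$

Then (4.3) holds by (3.1), and (4.4) gives $m_k(y,r)\le cr^d$. In other words, (4.9) holds with $r/2$ in place of $r$. By iteration,

$$\limsup_{b\to0}b^{-d}m_k(y,b)\le2^dc<2^{-d}\omega_d.$$

So by (2.7), almost every $y\in E_k$ is such that (4.9) fails for all the small pairs $(y,r)$.

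These points $y$ are dense in $E_k$, because $E_k$ is coral. Hence each $x\in E$ is the limit of a sequence $y_k\in E_k$ of such points. If $(x,r)$ is small, then for $k$ large

$$m_k(x,3r/4)\ge m_k(y_k,r/2)>c\,(r/2)^d.$$

The lower bound follows from (4.6), and the last sentence from (2.8). ∎

**Proposition 4.10.** *If $h$ is small, $E$ is rectifiable.*

*Proof.* Otherwise, by (2.9), there is a purely unrectifiable Borel set $Z\subset E$ of positive finite measure, contained in the relative interior of some face $F$. The dimension $l$ of $F$ is larger than $d$. By (2.7), we can choose $x\in Z$ such that

$$\mathcal H^d(E\cap\overline B(x,r)\setminus Z)=o(r^d). \tag{4.11}$$

Put the origin at $x$ and permute the coordinates so that $F\subset\mathbb R^l\times\{0\}$. Near the origin, every face through $x$ agrees with a product $\mathbb R^l\times G$, where $G$ is a face in $\mathbb R^{n-l}$. Such a product is a union of faces for *any* orthonormal coordinates on $\mathbb R^l$. The proof of Lemma 4.1 looks at the $L_j$ only inside $\overline B(x,(2+\sqrt n)r)$. So for $r$ small, that lemma holds in any such coordinates, with the same constants.

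By (2.10), we can choose these coordinates so that $|\pi_I(Z)|=0$ whenever $I\subset\{1,\dots,l\}$ and $\#I=d$. For the other sets $I$ with $\#I=d$, the set $\pi_I(Z)$ lies in a hyperplane of $\mathbb R^I$. With (4.11), this gives $P(E\cap\overline B(x,2r))=o(r^d)$.

Given $N$, fix $r$ so small that $(x,2r)$ is a small pair and

$$P(E\cap\overline B(x,2r))<4^{-d-1}(r/N)^d.$$

By (1.5), $E_k\cap\overline B(x,2r)$ eventually lies in any given neighborhood of the compact set $E\cap\overline B(x,2r)$. So (4.3) holds for $k$ large. Now (4.4), (4.2) and (4.6) yield

$$\mu(B(x,r))\le C(\theta^N+h)r^d.$$

This contradicts (4.8) if $N$ is large and $h$ is small. ∎

### 5. Flat pieces, and the lower semicontinuity of the measure

We now cut $E$ into compact pieces, each with a pair of maps to and from $\mathbb R^d$. The same maps will be used here and in Section 6.

**Definition 5.1.** *Let $0<\varepsilon\le1$. An $\varepsilon$-piece is a nonempty compact set $K\subset E$, contained in the relative interior of a face $F$, such that for some orthogonal projection $\pi$ onto a $d$-plane,*

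$$|a-b|\le(1+\varepsilon)|\pi(a)-\pi(b)|\quad\text{for }a,b\in\xi(K).$$

Apply (2.9) to the rectifiable set $\xi(E)$, and use the inner regularity of the measure. We find that for every open set $O\subset U$ and every $\varepsilon$,

$$E\cap O\text{ is the union of an }\mathcal H^d\text{-null set and countably many disjoint }\varepsilon\text{-pieces.} \tag{5.2}$$

Let $K$ be an $\varepsilon$-piece. Identify the $d$-plane with $\mathbb R^d$ and set $u=\pi\circ\xi$. Then $u:U\to\mathbb R^d$ is $\Lambda$-Lipschitz, and

$$|u(A)|\le\mathcal H_\xi(A)\ \text{ for }A\subset U,\qquad\mathcal H_\xi(K)\le(1+\varepsilon)^d|u(K)|. \tag{5.3}$$

The inverse of $u|_K$ is $2\Lambda$-Lipschitz. Extend it by Kirszbraun's theorem, and compose with the nearest point projection onto the convex set $F$. This gives a $2\Lambda$-Lipschitz map $v:\mathbb R^d\to F$. The map $p=v\circ u$ is $2\Lambda^2$-Lipschitz and fixes every point of $K$, so

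$$|p(z)-z|\le3\Lambda^2\operatorname{dist}(z,K)\quad\text{for }z\in U. \tag{5.4}$$

**Proposition 5.5.** *If $h$ is small, $\mathcal H_\xi(E\cap O)\le\mu(O)$ for every open set $O\subset U$.*

Together with (4.6), this proves (1.7).

*Proof.* By (5.2) and (5.3), and since $\varepsilon$ is arbitrary, it is enough to show that

$$|u(K)|\le\mu(K)\quad\text{for every piece }K. \tag{5.6}$$

By (2.7) and Proposition 4.7, $\mathcal H^d$-almost every $x\in K$ satisfies

$$\mu(\overline B(x,r)\setminus K)=o(r^d). \tag{5.7}$$

Fix such an $x$, and translate $\mathbb R^d$ so that $u(x)=0$ and $v(0)=x$. For $z\in E$ near $x$, the ball $B(z,\operatorname{dist}(z,K))$ lies in $B(x,2|z-x|)\setminus K$. So (4.8), (5.7) and (5.4) give

$$|p(z)-z|=o(|z-x|)\quad\text{as }z\to x\text{ in }E. \tag{5.8}$$

Let $\tau\in(0,1)$ be a small constant, to be chosen depending only on $n$, $M$ and $\Lambda$. Let $D$ be the open ball of $\mathbb R^d$ with center $0$ and radius $r$, and set

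$$B=\overline B(x,6\Lambda r),\qquad X=\{z\in B:|u(z)|\le r\},\qquad Y=\{z\in B:r\le|u(z)|\le(1+\tau)r\}.$$

Take $r$ so small that $(x,6\Lambda r)$ is a small pair, (2.5) applies to the points of $B$, $\mu(B\setminus K)\le\tau r^d$, and $|p(z)-z|<\tau r$ on $E\cap B$. By (1.5), for $k$ large,

$$|p(z)-z|\le\tau r\quad\text{on }E_k\cap B. \tag{5.9}$$

We claim that

$$D\subset u(E_k\cap B)\quad\text{for }k\text{ large.} \tag{5.10}$$

Suppose that (5.9) holds and that some $y\in D$ is not in the compact set $u(E_k\cap B)$. Let $q$ be the radial projection of $D\setminus\{y\}$ onto $\partial D$, centered at $y$, extended by the identity outside $D$. It is Lipschitz on $u(E_k\cap B)$. Let $\chi(z)$ be $1$ when $|u(z)|\le r$, $0$ when $|u(z)|\ge(1+\tau)r$, and affine in $|u(z)|$ in between. Set

$$\varphi_t(z)=z+t\chi(z)\big[v(q(u(z)))-z\big]\quad\text{on }E_k\cap B, \tag{5.11}$$

and $\varphi_t(z)=z$ on the rest of $E_k$.

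If $z\in E_k\cap B$ and $\chi(z)\ne0$, then

$$|z-x|\le|z-p(z)|+|v(u(z))-v(0)|\le5\Lambda r,$$

and also $|v(q(u(z)))-x|\le4\Lambda r$. So all the motion takes place in $\overline B(x,5\Lambda r)$, at positive distance from $E_k\setminus B$, and $\varphi_1$ is Lipschitz. Since $v$ takes values in $F$, (2.5) shows that the $L_j$ are preserved. Thus (5.11) defines a deformation of $E_k$.

The set $\varphi_1(E_k\cap X)$ lies in $v(\partial D)$, which is $\mathcal H^d$-null. On $E_k\cap Y$ we have $\varphi_1(z)=z+\chi(z)(p(z)-z)$. This map is $C$-Lipschitz there by (2.6) and (5.9), with $C$ independent of $\tau$. So (2.4), applied to $E_k\cap(X\cup Y)$, gives

$$\mu_k(X)\le C\mu_k(Y)+Chr^d. \tag{5.12}$$

Now $X$ contains $B(x,r/\Lambda)$. Also, $Y\cap K$ lies in the image under $v$ of an annulus of measure at most $C\tau r^d$, so $\mu(Y)\le C\tau r^d$. If (5.12) held for infinitely many $k$, then (4.6) and (4.8) would give

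$$C^{-1}r^d\le C(\tau+h)r^d.$$

This is impossible when $\tau$ and $h$ are small, and (5.10) follows.

By (5.10) and (5.3), $|D|\le|u(E_k\cap X)|\le\mu_k(X)$ for $k$ large. Let $\nu$ be the image of $\mu|_K$ under $u$. By (4.6) and (5.7),

$$|D|\le\mu(X)\le\nu(\overline D)+o(r^d).$$

So the lower density of $\nu$ with respect to Lebesgue measure is at least $1$ at $u(x)$. Since $u$ is Lipschitz, this holds at almost every point of $u(K)$. The differentiation theorem gives $|u(K)|\le\nu(\mathbb R^d)=\mu(K)$, which is (5.6). ∎

## PART III: COMPETITORS FOR THE SETS OF THE SEQUENCE

### 6. We retract the $E_k$ into $E$, up to a small set

The next proposition is the main point of the paper. Notice that it does not involve any given deformation of $E$.

**Proposition 6.1.** *Let $O$ be an open set with compact closure in $U$, and let $\varepsilon>0$. There is a deformation $\{\rho_t\}$ of $U$, with support in $O\cap E^\varepsilon$ and with $|\rho_t(z)-z|\le\varepsilon$ for all $z$ and $t$, such that*

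$$\limsup_{k\to+\infty}\mathcal H^d\big(\rho_1(E_k\cap Y)\setminus E\big)\le C\varepsilon\quad\text{for every compact set }Y\subset O. \tag{6.2}$$

*Proof.* By (5.2) and Proposition 4.7, there are finitely many disjoint $1$-pieces $K_i\subset O$ whose union $K$ satisfies $\mu(O\setminus K)\le\varepsilon$. Let $u_i$, $v_i$, $p_i$ be the corresponding maps.

Take $\eta>0$ so small that the sets $K_i^{2\eta}$ are disjoint and contained in $O$, and that (2.5) applies in each of them. Let $\chi_i$ be a $1/\eta$-Lipschitz cut-off, equal to $1$ on $K_i^\eta$ and to $0$ outside $K_i^{2\eta}$. Set

$$\rho_t(z)=z+t\sum_i\chi_i(z)\,(p_i(z)-z). \tag{6.3}$$

By (5.4), $|\rho_t(z)-z|\le6\Lambda^2\eta$. So the requirements on the support and the displacement hold when $\eta$ is small, and the $L_j$ are preserved by (2.5). By (5.4) and (2.6), each term of the sum is $C$-Lipschitz. At most one term is nonzero at any point, so $\rho_1$ is $C$-Lipschitz, with $C$ independent of $\eta$ and of the number of pieces.

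On $K_i^\eta$ we have $\rho_1=v_i\circ u_i$. Moreover $u_i(K_i^\eta)\subset u_i(K_i)^{\Lambda\eta}$ and $v_i(u_i(K_i))=K_i\subset E$. Hence

$$\mathcal H^d(\rho_1(K^\eta)\setminus E)\le(2\Lambda)^d\sum_i\big|u_i(K_i)^{\Lambda\eta}\setminus u_i(K_i)\big|. \tag{6.4}$$

The sets $u_i(K_i)$ are compact, so the right-hand side tends to $0$ with $\eta$. We fix $\eta$ so that it is at most $\varepsilon$.

Finally, $Y\setminus K^\eta$ is a compact subset of $O\setminus K$. By the Lipschitz bound and (4.6),

$$\limsup_k\mathcal H^d\big(\rho_1(E_k\cap Y\setminus K^\eta)\big)\le C\mu(O\setminus K)\le C\varepsilon.$$

Adding this to (6.4) gives (6.2). ∎

### 7. We extend a deformation of $E$, and prove Theorem 1.6

We know that $E$ is coral and has locally finite measure. It lies in $L_0$ because the $E_k$ do. Only (2.3) remains to be proved.

Let $\{\varphi_t\}$ be a deformation of $E$ whose support $\Sigma$ is mapped by $\xi$ into a closed ball of radius $r<\delta$. We may assume that $\Sigma\ne\emptyset$. Fix $r'\in(r,\delta)$, and an open set $V\supset\Sigma$ with compact closure in $U$, such that $\xi(\overline V)$ lies in a closed ball of radius $r'$.

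Extend each $\varphi_t$ by the identity to the closed set $E\cup(\mathbb R^n\setminus V)$. Since $\Sigma$ is at positive distance from $\mathbb R^n\setminus V$, the family is still continuous and $\varphi_1$ is still Lipschitz. Let $f:\mathbb R^n\to\mathbb R^n$ be a Lipschitz extension of $\varphi_1$. By Tietze's theorem, the family extends to a continuous family $\Phi_t:\mathbb R^n\to\mathbb R^n$ with $\Phi_0$ the identity and $\Phi_1=f$. Set

$$O=\{z:f(z)\ne z\}\subset V,\qquad\text{so that}\quad W=E\cap O. \tag{7.1}$$

The maps $\Phi_t$ need not preserve the $L_j$ away from $E$. The next lemma corrects this near $E$. It also makes the set of moved points relatively compact in $O$.

**Lemma 7.2.** *There is a constant $C_f$, depending only on $n$ and the Lipschitz constant of $f$, with the following property. For each small enough $s>0$ there are maps $g_t:\mathbb R^n\to\mathbb R^n$ and a compact set $Z\subset U\setminus E$ such that the $g_t$ restrict to a deformation of $U\setminus Z$ supported in $\overline V$, and $g=g_1$ satisfies:*

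*(a) $g$ is $C_f$-Lipschitz, and $|g-f|\le C_fs$;*

*(b) $g(z)=z$ when $|f(z)-z|\le s$;*

*(c) for each fixed $z\in O$, $g(z)=f(z)$ as soon as $s$ is small enough.*

*Proof.* Take $s<r_0/8$. Define a continuous function $\zeta:\mathbb R\to\mathbb R$ by $\zeta(y)=l$ when $l\in r_0\mathbb Z$ and $|y-l|\le2s$, by $\zeta(y)=y$ when $\operatorname{dist}(y,r_0\mathbb Z)\ge4s$, and by affine interpolation in between. Let $\Pi:\mathbb R^n\to\mathbb R^n$ apply $\zeta$ to each coordinate. Then $\Pi$ is $2$-Lipschitz and moves points by at most $2\sqrt n\,s$. Looking at one coordinate at a time, we see that

$$\Pi(y)\in G\quad\text{whenever }G\text{ is a face and }\operatorname{dist}(y,G)\le2s. \tag{7.3}$$

Let $\beta$ be $0$ on $[0,s]$, $1$ on $[2s,+\infty)$, and affine in between. Set

$$g_t(z)=z+\beta(|\Phi_t(z)-z|)\,\big[\Pi(\Phi_t(z))-z\big]. \tag{7.4}$$

Property (b) is clear. For (c), take $s$ so small that $|f(z)-z|\ge2s$ and that each coordinate of $f(z)$ is either in $r_0\mathbb Z$ or at distance at least $4s$ from it.

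Next write

$$g_t(z)-\Pi(\Phi_t(z))=\big[1-\beta(|\Phi_t(z)-z|)\big]\,\big[z-\Pi(\Phi_t(z))\big].$$

Where the first factor is nonzero, the second has norm at most $4\sqrt n\,s$. This gives

$$|g_t-\Phi_t|\le6\sqrt n\,s. \tag{7.5}$$

By (2.6), it also gives a Lipschitz bound for $g$ that does not depend on $s$. So (a) holds.

Let $Z$ be the set of points $z\in\overline V$ such that, for some $t\in[0,1]$, one of the following happens:

$$z\in L_j\ \text{ and }\ \operatorname{dist}(\Phi_t(z),L_j)\ge s\quad\text{for some }j; \tag{7.6}$$

$$|\Phi_t(z)-z|\ge s\ \text{ and }\ \operatorname{dist}(\Phi_t(z),\Sigma)\ge s. \tag{7.7}$$

It is the projection of a compact subset of $[0,1]\times\overline V$, hence compact. It misses $E$, because $\Phi_t=\varphi_t$ there.

Let $z\in U\setminus Z$ be such that $g_t(z)\ne z$. Then $|\Phi_t(z)-z|>s$, and so $z\in V$. Since (7.7) fails, (7.5) shows that $g_t(z)$ is within $7\sqrt n\,s$ of $\Sigma$. So $g_t(z)\in V$ when $s$ is small, and the support lies in $\overline V$.

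Suppose in addition that $z\in L_j$. We check that $g_t(z)\in L_j$.

- If $|\Phi_t(z)-z|\le2s$, take a face $G$ of $L_j$ that contains $z$. By (7.3) it contains $\Pi(\Phi_t(z))$, and by convexity it contains $g_t(z)$.
- Otherwise $g_t(z)=\Pi(\Phi_t(z))$. Since (7.6) fails, $\Phi_t(z)$ is within $s$ of a face of $L_j$. By (7.3) that face contains $g_t(z)$.

In both cases $g_t(z)\in L_j$, by (2.1). ∎

**Proof of Theorem 1.6.** Fix a small $s$, and let $g_t$ and $Z$ be as in Lemma 7.2. Take $\varepsilon\in(0,s)$ so small that $E^\varepsilon$ misses $Z$, and apply Proposition 6.1 to $O$ and $\varepsilon$. The support of $\{\rho_t\}$ lies in $O\setminus Z$, so each $\rho_t$ maps $O$ into $O$ and $U\setminus Z$ into $U\setminus Z$.

For $k$ large, $E_k$ misses $Z$. Then $\{g_t\circ\rho_t\}$ is a deformation of $E_k$ supported in $\overline V$. With $W_k=\{z\in E_k:g(\rho_1(z))\ne z\}$, (2.3) gives

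$$\mathcal H_\xi(W_k)\le M\,\mathcal H_\xi\big(g(\rho_1(W_k))\big)+h\,(r')^d. \tag{7.8}$$

We first bound the left-hand side from below. By (a), $|g\circ\rho_1-f|\le2C_fs$. Hence

$$W_k\supset E_k\cap O_s,\qquad\text{where }O_s=\{z:|f(z)-z|>2C_fs\}. \tag{7.9}$$

For the right-hand side, let $Y$ be the union of the support of $\{\rho_t\}$ and of $\{z:|f(z)-z|\ge s\}$. This is a compact subset of $O$, and $W_k\subset E_k\cap Y$ by (b). Since $\rho_1(W_k)\subset O$ and $E\cap O=W$,

$$\rho_1(W_k)\subset W\cup\big(\rho_1(E_k\cap Y)\setminus E\big). \tag{7.10}$$

Insert (7.9) and (7.10) in (7.8), and let $k\to+\infty$. By Proposition 5.5, (4.6), (a) and (6.2),

$$\mathcal H_\xi(E\cap O_s)\le\liminf_k\mu_k(O_s)\le M\,\mathcal H_\xi(g(W))+CC_f^d\,\varepsilon+h\,(r')^d.$$

Neither $g$ nor $O_s$ depends on $\varepsilon$, so we may let $\varepsilon\to0$. We then split $W$ according to whether $g(z)=f(z)$, and get

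$$\mathcal H_\xi(E\cap O_s)\le M\,\mathcal H_\xi(f(W))+CC_f^d\,\mathcal H^d\big(\{z\in W:g(z)\ne f(z)\}\big)+h\,(r')^d. \tag{7.11}$$

Now let $s\to0$. The sets $E\cap O_s$ increase to $W$. The middle term tends to $0$ by (c) and dominated convergence, because $\mathcal H^d(W)<+\infty$. Finally let $r'\to r$. Since $f=\varphi_1$ on $W$, we obtain

$$\mathcal H_\xi(W)\le M\,\mathcal H_\xi(\varphi_1(W))+hr^d.$$

This is (2.3) for $E$, and the theorem is proved for $d\ge1$.

When $d=0$, part (a) of Lemma 3.2 has the same proof and part (c) is trivial, so (4.2) still holds. Each point of $E$ is a limit of points of the $E_k$, so it is an atom of $\mu$ with mass between $1$ and $C$. Thus $E$ is locally finite, and Propositions 4.7, 4.10 and 5.5 are immediate. The pieces are single points, the maps $v_i$ are constant, and Sections 6 and 7 apply without change. ∎

### 8. Two comments on the proof

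**Remark 8.1.** The smallness of $h$ is used only in Part II. Section 7 needs nothing more than Propositions 5.5 and 6.1 and the inequality that we wish to pass to the limit. So if the sets $E_k$ of Theorem 1.6 also lie in a second class $GSAQ(U,M',\delta',h')$, with no restriction on these constants, then so does $E$. This is the form in which the theorem is applied to almost minimal sets in Section 21 of [D3].

**Remark 8.2.** The original metric enters through $u=\pi\circ\xi$ in (5.3), and through the measure $\mathcal H_\xi$ in the final estimates. We never compare the measure of a piece of a bilipschitz face with that of a flat disk. That comparison is the role of (10.7) in [D3]. Here the only image that is not counted as an error is $f(W)$ itself.
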